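\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HFa}{\widehat{\mathit{HF}}}
\newcommand{\CFa}{\widehat{\mathit{CF}}}
\newcommand{\BSA}{\widehat{\mathit{BSA}}}
\newcommand{\BSD}{\widehat{\mathit{BSD}}}
\newcommand{\BN}{\widetilde{\mathit{BN}}}
\newcommand{\bt}{\mathbin{\widetilde\otimes}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\kk}{\mathbf k}
\DeclareMathOperator{\Mor}{Mor}
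\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title[Bordered Floer homology and the covering involution]
{Bordered Floer homology and the covering involution: a spectral sequence from Bar-Natan homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lipshitz, Ozsv\'ath and Thurston computed the Ozsv\'ath--Szab\'o spectral sequence of a branched double cover as a tensor product of bimodules. We make this computation equivariant for the covering involution. To a plat diagram we associate an explicit finite filtered complex with an involution. Without the involution it is the Ozsv\'ath--Szab\'o complex. Without the filtration it is the equivariant Floer complex of Hendricks, Lipshitz and Sarkar. Its Borel construction gives a spectral sequence from reduced Bar-Natan homology to the $\Z/2$-equivariant Heegaard Floer homology of the branched double cover, and this spectral sequence is an invariant of the based link. The main ingredients are a short formula for the bimodule of a cup and a rigidity theorem for involutions on the modules of handlebodies.
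\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The double cover $\Sigma(L)$ of $S^3$ branched along a link $L$ comes with an involution $\tau$. The purpose of this paper is to find this involution in Khovanov homology. We work over $\F=\F_2$ and write $m(L)$ for the mirror of $L$. Our starting point is the following result. Its first half is due to Ozsv\'ath and Szab\'o, and its second half to Lipshitz, Ozsv\'ath and Thurston.

\begin{theorem}[{\cite[Theorem 1.1]{OS}, \cite[Theorem 2]{DCov2}}]\label{thm:old}
A plat diagram of $L$ with $c$ crossings determines, by counts of holomorphic polygons, a $\{0,1\}^c$-filtered complex with homology $\HFa(\Sigma(L))$ whose $E_2$-page is the reduced Khovanov homology of $m(L)$. This complex is filtered homotopy equivalent to the tensor product of bordered modules constructed in \cite{DCov1}, which has one mapping cone for each crossing.
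\end{theorem}

Both ends of this spectral sequence have deformations over $\Lambda=\F[[\theta]]$. For a complex $(C,d)$ with an involution $\tau$, put
\[
C_\theta=\bigl(C[[\theta]],\ d+\theta(1+\tau)\bigr),\qquad H_\tau(C)=H_*(C_\theta).
\]
A bridge diagram of a based link $(L,p)$ lifts to a $\tau$-invariant Heegaard diagram for $\Sigma(L)$. Hendricks, Lipshitz and Sarkar \cite{HLS} showed that
\[
\HFa_\tau(\Sigma(L))=H_\tau\bigl(\CFa(\Sigma(L))\bigr)
\]
is an invariant of $(L,p)$. (They use the dual complex, which amounts to mirroring $L$, and they do not complete.) At the other end there is the reduced Bar-Natan homology $\BN$ \cite{BN,Turner}, built from the Frobenius algebra $\Lambda[x]/(x^2+\theta x)$. We prove that Theorem~\ref{thm:old} lifts to these deformations, to all orders in $\theta$.

\begin{theorem}\label{thm:main}
Let $(L,p)$ be an oriented based link. Present it as the plat closure of a braid word $w$ of length $c$ on $2n$ horizontal strands, where the last strand is stationary, contains $p$, and points to the left. The complex $C(w)$ of Definition~\ref{def:Cw} is finite-dimensional and $\{0,1\}^c$-filtered, and it has a filtration-preserving involution. Moreover:
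\begin{enumerate}
\item Forgetting the involution, $C(w)$ is filtered homotopy equivalent to the complex of Theorem~\ref{thm:old}.
\item Forgetting the filtration, $C(w)$ is connected by equivariant quasi-isomorphisms to $\CFa(\Sigma(L))$ with its covering involution.
\item The page $(E_1,d_1)$ of the filtered complex $C(w)_\theta$ is the reduced Bar-Natan complex of the mirror diagram. Hence there is a spectral sequence of $\Lambda$-modules
\[
E_2=\BN(m(L))\ \Longrightarrow\ \HFa_\tau(\Sigma(L)).
\]
\item From $E_2$ on, this spectral sequence is, up to isomorphism, an invariant of $(L,p)$.
\end{enumerate}
\end{theorem}

The definition of $C(w)$ is combinatorial, so all pages can be computed by linear algebra. The two modules in part (3) have the same rank $r=2^{|L|-1}$ \cite{HLS,Turner}, and the theorem compares their torsion.

\begin{corollary}\label{cor:main}
Write $\HFa_\tau(\Sigma(L))\cong\Lambda^r\oplus\bigoplus_i\Lambda/\theta^{a_i}$ and $\BN(m(L))\cong\Lambda^r\oplus\bigoplus_j\Lambda/\theta^{b_j}$.
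\begin{enumerate}
\item For every $k\ge1$ we have $\sum_i\min(a_i,k)\le\sum_j\min(b_j,k)$.
\item The complex of Theorem~\ref{thm:old} has a model on the reduced Khovanov chain group in which $1+\tau_*$ is induced by a chain map whose leading term is Turner's differential, the coefficient of $\theta$ in the Bar-Natan differential.
\end{enumerate}
\end{corollary}

The case $k=1$ is the rank inequality of Ozsv\'ath and Szab\'o. The case $k=2$ bounds the dimension of the $\tau$-invariant part of $\HFa(\Sigma(L))$ by that of the kernel of Turner's differential on Khovanov homology.

The proof of Theorem~\ref{thm:main} has four steps.
\begin{enumerate}
\item Write down bimodules for cups, caps and crossings over an algebra $B_n$ on which exchanging the two sheets is a strict involution.
\item Show that, forgetting this involution, they recover the mapping cones of \cite{DCov1}. Theorem~\ref{thm:old} then gives part (1).
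\item Compute $(E_1,d_1)$ by localizing to the orientations of the resolved diagrams.
\item Show that the algebraic involution is the covering involution.
\end{enumerate}
The last step would seem to require equivariant counts of holomorphic polygons. We avoid them by showing that there is only one possible involution.

\begin{theorem}\label{thm:rigid}
Let $Y$ and $Y'$ be finite-dimensional equivariant differential $B_n$-modules. Suppose that, forgetting the involutions, both are quasi-isomorphic to the bordered invariant of the branched double cover of the same trivial tangle. Then $Y$ and $Y'$ are connected by equivariant quasi-isomorphisms.
\end{theorem}

(This is proved in Section~\ref{sec:rigid}.)

\subsection{Organization}
Section~\ref{sec:alg} defines $C(w)$ and proves a localization lemma. Section~\ref{sec:bordered} interprets the bimodules as bordered invariants and compares them with those of \cite{DCov1}. Section~\ref{sec:BN} computes the first page, and Section~\ref{sec:inv} identifies the involution. Section~\ref{sec:final} proves invariance and completes the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.

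\subsection{Further remarks}
The closest earlier results are those of Lin \cite{Lin} in monopole Floer homology and of Alishahi, Truong and Zhang \cite{ATZ} in Heegaard Floer homology. Their spectral sequences start from Bar-Natan homology over $\F[\theta]/(\theta^2)$ and converge to involutive Floer homology. That theory is built from the conjugation symmetry, and it depends only on the manifold $\Sigma(L)$. Sarkar, Seed and Szab\'o \cite{SSS} combined Bar-Natan's differential with Szab\'o's combinatorial differential, and $C(w)_\theta$ is a Floer-theoretic analogue of their complex. The non-equivariant form of Theorem~\ref{thm:main}(4) is due to Baldwin \cite{Baldwin}.

Several of our tools have precedents. The algebra $B_n$ appears in work of Auroux \cite{Auroux}, and its one-strand version was related to Khovanov homology by Auroux, Grigsby and Wehrli \cite{AGW}. Crossings as cones of adjunction maps go back to Khovanov and Seidel \cite{KS}. Lipshitz and Treumann \cite{LT} used localization in bordered Floer homology, and Hendricks and Lipshitz \cite{HL} used a rigidity property of handlebodies to compute the conjugation map. Our use of unlink diagrams to prove invariance is in the spirit of \cite{BHL}.

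We do not keep track of Maslov gradings, and so we do not compare Rasmussen's invariant with the invariant $q_\tau$ of \cite{HLS}. We also do not treat $\mathit{HF}^-$ or cobordism maps.

\section{Algebraic preliminaries}\label{sec:alg}

Complexes and modules are ungraded. Apart from Borel complexes and resolutions, they are finite-dimensional over $\F$. The linear dual of $Y$ is written $Y^\vee$.

\subsection{Complexes with an involution}
An equivariant quasi-isomorphism induces an isomorphism on $H_\tau$, because $C_\theta$ is $\theta$-adically complete. Let $\rk C$ be the rank of $H_\tau(C)$ over $\Lambda$. Note that $\rk C^\vee=\rk C$.

\begin{lemma}\label{lem:rank}
If $\dim C$ is odd then $\rk C\ge1$. If $\rk C\ge\dim H_*(C)$, then equality holds, $H_\tau(C)$ is free, and $H_\tau(C)/\theta=H_*(C)$.
\end{lemma}

\begin{proof}
By Smith normal form, $C_\theta$ is a sum of copies of $\Lambda$ and of complexes $\theta^a\colon\Lambda\to\Lambda$. So $\dim H_*(C)-\rk C$ is twice the number of summands with $a>0$.
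\end{proof}

Let $W$ be the free $\F[\Z/2]$-module on $w_0,w_1,\dots$, with $dw_0=0$ and $dw_j=(1+\tau)w_{j-1}$. It resolves $\F$. A cycle $\sum f_j\theta^j$ in $C_\theta$ is the same as an equivariant chain map $W\to C$, $w_j\mapsto f_j$.

We will also use the polynomial version $H^0_\tau(C)=H_*(C[\theta],d+\theta(1+\tau))$. It satisfies $H_\tau(C)=H^0_\tau(C)\otimes_{\F[\theta]}\Lambda$.

\subsection{The algebra}
Recall the strands algebra $N_m$ of \cite[Chapter 3]{LOT1}. It has a basis of bijections $a\colon S\to S'$ between subsets of $\{1,\dots,m\}$ with $a(j)\ge j$, drawn as strands $j\to a(j)$. The product is the concatenation if this is defined and the numbers of inversions add, and is zero otherwise. The differential sums over the ways of undoing a crossing that lower the number of inversions by exactly one.

Fix $n\ge1$ and put $m=2n-1$. A \emph{colored diagram} is such a bijection between $n$-element subsets, with each moving strand colored $1$ or $2$. It defines an element of $N_m\otimes N_m$: color the horizontal strands in all possible ways, and add up the terms (strands of color 1)$\,\otimes\,$(strands of color 2). These elements form a basis of a differential algebra $B=B_n$. In particular $B_1=\F$. Exchanging the colors is an involution $\tau$ of $B$.

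Write $B=\kk\oplus B_+$, where $\kk$ is spanned by the idempotents $I_S$ and $B_+$ by the other colored diagrams. Two facts are essential: $\tau$ acts freely on the basis of $B_+$, and high tensor powers of $B_+$ over $\kk$ vanish. By the second, the bar product
\[
P\bt Q=\bigoplus_{l\ge0}P\otimes_\kk B_+^{\otimes l}\otimes_\kk Q
\]
is a finite-dimensional model for the derived tensor product, and every finite-dimensional module is perfect. The complex of $A_\infty$ morphisms of left modules is
\[
\Mor(Y,Y')=\Hom_B(B\bt Y,Y')=(Y'^\vee\bt Y)^\vee .
\]
A differential bimodule is \emph{equivariant} if it has an involution that commutes with $d$ and satisfies $\tau(ayb)=\tau(a)\tau(y)\tau(b)$. Duals and bar products of equivariant bimodules are equivariant.

\subsection{Bimodules}
Let $n\ge2$ and $1\le i\le 2n-2$. Let $e\in B_n$ be the sum of the $I_S$ with $i\notin S$ and $i+1\in S$. Let $\rho$ be the sum of all colored diagrams whose only moving strand is $i\to i+1$. Define
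\[
U_i=B_ne/B_n\rho .
\]
The submodule $B_n\rho$ is spanned by elements of two kinds:
\begin{itemize}
\item[(R1)] diagrams in $B_ne$ whose strand ending at $i+1$ starts below $i$;
\item[(R2)] sums of two diagrams in $B_ne$ that differ only in the color of a strand $i\to i+1$.
\end{itemize}
So $U_i$ has a basis of diagrams in which the strand ending at $i+1$, the \emph{short strand}, starts at $i$ or $i+1$ and has no color.

For a diagram $a\in B_{n-1}$, form $\tilde a\in eB_ne$ by inserting two new positions $i,i+1$ and a horizontal strand at $i+1$. This operation is multiplicative, and $\rho\tilde a\in B_n\rho$. The difference between $d\tilde a$ and $\widetilde{da}$ comes from crossings with the new strand, so it is a sum of elements (R1). Hence right multiplication by $\tilde a$ makes $U_i$ an equivariant $(B_n,B_{n-1})$-bimodule.

Put $E_i^+=U_i\bt U_i^\vee$ and $E_i^-=(E_i^+)^\vee$. Define equivariant bimodule maps
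\[
\varepsilon\colon E_i^+\to B^\vee,\quad \varepsilon(u\otimes\varphi)(b)=\varphi(bu),\qquad\qquad \eta=\varepsilon^\vee\colon B\to E_i^-,
\]
where $\varepsilon$ vanishes on terms of positive bar length. Set
\[
T_i^+=\Cone(\varepsilon),\qquad T_i^-=\Cone(\eta),\qquad B^-=(B^\vee\bt B^\vee)^\vee .
\]
Each cone is filtered by $\{0,1\}$, with the source at $0$ and the target at $1$.

Our tangles lie in $D^2\times[0,1]$ and have an odd number of endpoints on each of the left and right disks. We attach an elementary tangle to each bimodule:
\begin{center}
\begin{tabular}{ll}
$U_i$ & the cup $\mathrm{cup}_i$, which joins the left endpoints $i$ and $i+1$;\\
$U_i^\vee$ & its reflection $\mathrm{cap}_i$;\\
$E_i^\pm$ & the composite $\check\sigma_i=\mathrm{cup}_i\,\mathrm{cap}_i$;\\
$B,\ B^\vee,\ B^-$ & the identity tangle;\\
$T_i^\pm$ & the braid generator $\sigma_i^{\pm1}$.
\end{tabular}
\end{center}

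\begin{definition}\label{def:Cw}
A \emph{word} $\cD$ is a composable sequence $Q_1,\dots,Q_s$ of bimodules from this list. Put $C(\cD)=Q_1\bt\cdots\bt Q_s$. The word is \emph{flat} if it has no factor $T_i^\pm$. It is \emph{closed} if both outer algebras are $B_1=\F$. For $w=\sigma_{i_1}^{\epsilon_1}\cdots\sigma_{i_c}^{\epsilon_c}$, define
\[
C(w)=\underbrace{U_1^\vee\bt\cdots\bt U_1^\vee}_{n-1}\bt\; T_{i_1}^{\epsilon_1}\bt\cdots\bt T_{i_c}^{\epsilon_c}\bt\underbrace{U_1\bt\cdots\bt U_1}_{n-1}.
\]
\end{definition}

A word determines a tangle diagram, cut into elementary pieces by \emph{slices}. A closed word determines a based link, by joining the two ends with a strand that carries the basepoint. A word with $c$ crossings is filtered by $\{0,1\}^c$, and each vertex of the cube is a flat word. With the conventions of \cite{DCov2}, this is Khovanov's cube for the mirror diagram. We normalize the filtration degree like the homological grading of that cube.

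\subsection{Localization}
\begin{lemma}\label{lem:loc}
Let $C=Q_1\bt\cdots\bt Q_s$ be a product of equivariant bimodules whose outer algebras are $\F$. The inclusion of the subcomplex
\[
C^0=Q_1\otimes_\kk\cdots\otimes_\kk Q_s=\bigoplus_{(S_0,\dots,S_s)}\ \bigotimes_l I_{S_{l-1}}Q_lI_{S_l}
\]
induces an isomorphism on $\theta^{-1}H^0_\tau$. Consequently $\rk C$ is at least the number of sequences $(S_l)$ for which all the spaces $I_{S_{l-1}}Q_lI_{S_l}$ have odd dimension.
\end{lemma}

\begin{proof}
Filter $C/C^0$ by bar length. The associated graded is a sum of tensor products of complexes, each with a factor $I_SB_+I_{S'}$. Filter this factor by the number of inversions, ignoring colors. The subquotients are sums of complexes $(\F a\oplus\F\tau a)\otimes C'$ with $da=0$. Such a complex is induced from the trivial group, so $\theta$ annihilates its $H^0_\tau$. The last statement follows from Lemma~\ref{lem:rank}.
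\end{proof}

The \emph{parity matrix} $[Q]$ of a bimodule has entries $\dim I_SQI_{S'}$ modulo $2$. It is invariant under quasi-isomorphism. It is multiplicative under $\bt$, since $I_SB_+I_{S'}$ has even dimension. An orientation of a tangle determines a subset of each slice, namely the points where the tangle runs from left to right.

\begin{lemma}\label{lem:parity}
For each bimodule $Q$ in the list, $[Q]_{S,S'}=1$ if and only if some orientation of its tangle induces $S$ on the left and $S'$ on the right. For $Q=U_i$, the space $I_SU_iI_{S'}$ is then one-dimensional.
\end{lemma}

\begin{proof}
The involution permutes the bases of $B$ and $U_i$. It fixes exactly the diagrams in which every strand, other than the short strand, is horizontal. This proves the first claim for $B$ and $U_i$. For the corresponding idempotents, no other diagram in $U_i$ exists. The remaining cases follow from $[Q^\vee]=[Q]^t$, $[E_i^\pm]=[U_i][U_i]^t$ and $[T_i^\pm]=1+[E_i^\pm]$.
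\end{proof}

\section{The bimodules as bordered invariants}\label{sec:bordered}

In this section we forget all involutions. The symbol $\otimes$ denotes the derived tensor product, and $\Hom$ and $\End$ are taken in derived categories.

\subsection{Bordered sutured Floer homology}
We use the following results of Zarev.
\begin{itemize}
\item A bordered sutured cobordism has a type $DA$ bimodule, well defined up to homotopy equivalence. Gluing corresponds to tensor product, and products give identity bimodules. The invariants of \cite{LOT1,LOT2} are special cases, and restricting to an idempotent corresponds to capping off the bordered boundary with a dividing set \cite{Z1,Z2}.
\item The type $AA$ bimodule of the mirror of a manifold is the linear dual. A \emph{twisting slice} is a product cobordism whose sutures are turned by one step. The type $AA$ bimodule of one of the two twisting slices is the algebra itself \cite[Section 3]{Z2}.
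\end{itemize}
We convert type $DA$ bimodules into differential bimodules by tensoring with the algebra, that is, by attaching this twisting slice.

The algebra $B_n$ is the $n$-strand summand of the algebra of an arc diagram with two intervals. Each interval has $2n-1$ points, and the $j$th points of the two intervals are matched. The associated surface $F_n$ is the double cover of a disk branched at $2n-1$ points, with four sutures on its boundary. Let $c_i\subset F_n$ be the lift of the segment joining the $i$th and $(i+1)$st points.

The double cover $\Sigma(\cT)$ of a tangle is a cobordism between two such surfaces, and its side is an annulus. Put four sutures across this annulus, twisted by $t\in\Z$ half-turns, and let $Q(\cT,t)$ be the resulting bimodule. Choose the sign of $t$ so that the twisting slice has twisting $-\frac12$. Mirroring negates the total twisting $t-\frac12$. Therefore
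\begin{equation}\label{eq:Q}
Q(\cT,t)\otimes Q(\cT',t')\simeq Q(\cT\cT',t+t'),\qquad Q(\cT,t)^\vee\simeq Q(\overline{\cT},1-t),
\end{equation}
where $\overline{\cT}$ is the left-right reflection. A split unknot in $\cT$ contributes a summand $S^1\times S^2$, and so replaces $Q$ by $Q\oplus Q$. If $\cT$ has a single endpoint on one side, then $t$ is irrelevant and $Q(\cT)$ is a module. If it has a single endpoint on both sides, then $Q(\cT)\simeq\CFa(\Sigma(L))$ for the closure $L$ of $\cT$.

\begin{lemma}\label{lem:cup}
$U_i\simeq Q(\mathrm{cup}_i,0)$.
\end{lemma}

\begin{proof}
The diagram of Auroux and Zarev for the twisting slice \cite{Auroux,Z2} is as follows. In the square $[0,2n]^2$, join each point $p_j=(j,j)$, $1\le j\le2n-1$, to the left edge by a horizontal $\alpha$-arc and to the top edge by a vertical $\beta$-arc. Take the double cover branched at the $p_j$. The bordered boundary lies over the left and top edges. A point over $(j,l)$ stands for a strand $j\to l$, colored by its sheet. The diagram is nice. Empty rectangles give the differential of $B_n$, and empty half-strips running to the left and top edges give the right and left multiplications.

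Delete the $\alpha$-arcs through $p_i$ and $p_{i+1}$, and add the lift of the segment $p_ip_{i+1}$ as an $\alpha$-circle. This attaches a $2$-handle along $c_i$, so the bimodule of the new diagram is $Q(\mathrm{cup}_i,0)$. The new diagram is still nice. Each generator contains exactly one of $p_i$ and $p_{i+1}$. Reading this point as the start of the short strand identifies the generators with the basis of $U_i$.

The part of the column $i-1<x<i$ below height $i+2$ now lies in a region adjacent to the sutures. So we lose the rectangles and half-strips that would move the start of the short strand below $i$. This is (R1). The column $i<x<i+1$ now ends on the new circle, and on either sheet it moves $p_{i+1}$ to $p_i$. This is (R2). The short strand never lies in the interior of a rectangle or half-strip, so all other counts are unchanged.
\end{proof}

By \eqref{eq:Q}, every flat bimodule in our list is $Q(\cT,t)$ for its tangle $\cT$. Here $t=0$ for $U_i$, $B$ and $E_i^-$; $t=1$ for $U_i^\vee$, $B^\vee$ and $E_i^+$; and $t=-1$ for $B^-$.

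\subsection{Comparison of the mapping cones}
Let $\cA_n$ be the middle summand of the algebra of the linear pointed matched circle of genus $n-1$. Its surface is $F_n$ with two sutures on the boundary, and its generating curves are the $c_i$. Let $P(\cT)$ be the differential bimodule of $\Sigma(\cT)$ over these algebras. By \cite{DCov1} (see \cite[Proposition 1.1]{DCov2}) there are morphisms
\[
F^+\colon P(\check\sigma_i)\to \cA_n,\qquad F^-\colon\cA_n\to P(\check\sigma_i),\qquad\text{with}\quad\Cone(F^\pm)\simeq P(\sigma_i^{\pm1}).
\]
Given a word $\cD$, replace each $T_i^\pm$ by $\Cone(F^\pm)$ and each flat factor by $P$ of its tangle. Call the filtered tensor product $C^{\mathrm{LOT}}(\cD)$. For a plat, this is the tensor product in Theorem~\ref{thm:old}.

The module of a bordered handlebody over $\cA_n$ has a local endomorphism ring. Indeed, an invertible bimodule takes it to a type $D$ structure with a single generator $y$ \cite{LOT2,LOT3}. An endomorphism $y\mapsto(c+a)\otimes y$, with $c\in\F$ and $a$ in the augmentation ideal, is invertible if $c=1$ and nilpotent if $c=0$. The statement for right modules follows by duality.

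To pass between the two algebras, take $F_n\times[0,1]$ with four suture points on the left and two on the right. Let two sutures cross the side annulus, with any twisting, and let the third have both ends on the left. The third suture cuts off a half-disk of $R_+$ or of $R_-$. Choose the sign for which $n-1$ strands on the right correspond to $n$ strands on the left. We call the resulting $(B_n,\cA_n)$-bimodules \emph{comparison bimodules}. For $n=1$ they are $\F$, the invariant of a ball with one suture.

For each comparison bimodule $\Phi$ and each $t$, sliding the third suture across the annulus gives a comparison bimodule $\Phi'$ with
\begin{equation}\label{eq:slide}
Q(\cT,t)\otimes\Phi'\simeq\Phi\otimes P(\cT).
\end{equation}
The pattern of sutures of $\Phi'$ does not depend on $\cT$.

\begin{proposition}\label{prop:compare}
Let $\cD$ be a word whose tangle $\cT$ has a single right endpoint, and let $\Phi$ be a comparison bimodule for its left end. Then $C(\cD)$ and $\Phi\otimes C^{\mathrm{LOT}}(\cD)$ are connected by filtered morphisms that are quasi-isomorphisms at every vertex of the cube. In particular $C(\cD)\simeq Q(\cT)$. If $\cD$ is closed, then $C(\cD)$ is filtered homotopy equivalent to $C^{\mathrm{LOT}}(\cD)$.
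\end{proposition}

\begin{proof}
We add one factor at a time on the left of a word $\cD'$. For a flat factor, use \eqref{eq:slide}. Suppose the new factor is $T_i^\pm$, and write $U=U_i$.
\begin{itemize}
\item For $T_i^+$, let $V=U^\vee=\RHom_{B_n}(U,B_n^\vee)$, and choose $\Phi'$ with $B_n^\vee\otimes\Phi'\simeq\Phi$.
\item For $T_i^-$, let $V=\RHom_{B_{n-1}}(U,B_{n-1})$ and $\Phi'=\Phi$. Since $B_{n-1}^\vee\otimes V\simeq U^\vee$, we have $V\simeq Q(\mathrm{cap}_i,0)$.
\end{itemize}
In both cases $E_i^\pm\simeq U\otimes V$. The map $\varepsilon$ is the evaluation and $\eta$ is the coevaluation. Since $U$ is perfect on both sides, adjunction gives bijections
\begin{align*}
\End(V\otimes\Phi')&\to\Hom(U\otimes V\otimes\Phi',\Phi), & a&\mapsto(\varepsilon\otimes1)(1_U\otimes a),\\
\End(V\otimes\Phi')&\to\Hom(\Phi,U\otimes V\otimes\Phi'), & a&\mapsto(1_U\otimes a)(\eta\otimes1),
\end{align*}
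in the two respective cases. By \eqref{eq:slide}, the morphism $G=1_\Phi\otimes F^\pm$ is the image of some $a$. This gives a filtered $A_\infty$ morphism between $T_i^\pm\otimes\Phi'$ and $\Phi\otimes\Cone(F^\pm)$, which is the identity at one vertex and $1_U\otimes a$ at the other. Tensor this morphism with $C^{\mathrm{LOT}}(\cD')$. Each vertex of $C^{\mathrm{LOT}}(\cD')$ is a sum of modules $P$ of crossingless matchings. So it suffices to show that $a\otimes1_P$ is invertible.

The module $Z=V\otimes\Phi'\otimes P$ is $Y$ or $Y\oplus Y$, where $Y$ is the module of a crossingless matching. Put $N=Y^\vee$ and $K=N\otimes V\otimes\Phi'$. Then $K$ is the right $\cA_n$-module of a handlebody in which $c_i$ bounds a disk, and $\mathcal E=\End(K)$ is a finite-dimensional local ring.

We claim that $1_N\otimes a\in\mathcal E$ is a unit. We have $N\otimes V\otimes U\simeq N\oplus N$. Hence $1_{N\otimes V}\otimes G$ is a morphism $K\oplus K\to K$ or $K\to K\oplus K$, and its components lie in the ideal generated by $1_N\otimes a$. Its cone is $K\otimes P(\sigma_i^{\pm1})\simeq K$, because the Dehn twist along $c_i$ extends over the handlebody. Apply $\Hom(K,-)$ and count dimensions. In the first case $\mathcal E^2\to\mathcal E$ is surjective, and in the second $\mathcal E\to\mathcal E^2$ is injective. If the components were in the radical, the first map would land in the radical and the second would kill the socle. This proves the claim.

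Finally, $H_*(N\otimes Z)$ is dual to $\Hom(Z,Y)$. So $a\otimes1_P$ acts invertibly on $\Hom(Z,Y)$, and hence on $\Hom(Z,Z)$. It is therefore invertible.

For the last statement, note that $\Phi=\F$ for a closed word. A filtered map of complexes over a field that is a quasi-isomorphism at each vertex is a filtered homotopy equivalence.
\end{proof}

\section{The Bar-Natan complex}\label{sec:BN}

At a resolution with $k$ circles besides the based component, the reduced Bar-Natan complex is $\cR\otimes_{\F[\theta]}\Lambda$, where
\[
\cR=\F[\theta][x_1,\dots,x_k]/(x_j^2+\theta x_j).
\]
The based component has variable $0$. A merge identifies two variables. A split into components $a$ and $b$ is multiplication by $x_a+x_b+\theta$. We regard $\cR$ as a ring of $\F[\theta]$-valued functions on the $2^k$ labelings of the circles by $0$ and $\theta$. In particular, its only unit is $1$. This is the reason for using $H^0_\tau$ in this section.

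\subsection{The vertices}
Let $C$ be the complex of a closed flat word whose tangle has $k$ circles. Let $O$ be the set of the $2^k$ orientations in which the open strand runs from left to right.

Let $q$ be the $j$th point on a slice between two factors. For a colored diagram $a\colon S\to S'$, let $\nu(a)\in\F$ be the number of endpoints at $j$ of moving strands of color $1$. This weight is additive under products and is preserved by $d$. It satisfies
\[
\nu(a)+\nu(\tau a)=[j\in S]+[j\in S'].
\]
Write an element of $C$ as $y|a_1|\cdots|a_l|y'$, displaying the bar construction at this slice. Define
\[
A_q(y|a_1|\cdots|a_l|y')=\nu(a_1)\,ya_1|a_2|\cdots|a_l|y',
\]
with $A_q=0$ when $l=0$. Let $e_q$ be the projection onto the terms in which the idempotent following $y$ contains $j$. The properties of $\nu$ give $[d,A_q]=0$ and $A_q+\tau A_q\tau=[d,e_q]$. Therefore
\[
X_q=A_q+\theta e_q\tau
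\]
commutes with $d+\theta(1+\tau)$.

\begin{lemma}\label{lem:cyclic}
The space $H_*(C)$ has dimension $2^k$, and it is generated by one element under the operators $A_q$.
\end{lemma}

\begin{proof}
By Section~\ref{sec:bordered}, $H_*(C)\cong\HFa(\#^kS^1\times S^2)$. Twist the tensor product at the slice of $q$ by the automorphism $a\mapsto(1+z\nu(a))a$, where $z^2=0$. The differential becomes $d+zA_q$. Twisting is compatible with quasi-isomorphisms of the factors. So we may compute all the $A_q$ on the box tensor product of the bimodules of nice Heegaard diagrams for the factors. That product is, term by term, the Floer complex of the glued diagram. (This is the pairing theorem with twisted coefficients; compare \cite[Chapters 8 and 9]{LOT1} and \cite[Section 4]{AL}.)

There $A_q$ weights each domain by the multiplicity of its boundary at the $j$th point of the first interval. This is the homology action of the cocore of the $j$th handle, which is the lift of an arc from $q$ to the based strand. Taking one point $q$ on each circle gives a basis of $H_1(\#^kS^1\times S^2;\F)$. The Floer homology is free of rank one over the exterior algebra on this space \cite[Proposition 6.1]{OS}.
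\end{proof}

\begin{lemma}\label{lem:graded}
There is a splitting $C=C'\oplus C''\oplus\tau C''$, preserved by $d$, $A_q$ and $e_q$, in which $C'$ is $\tau$-invariant and graded by $\frac12\Z$. On $C'$, the maps $\tau$ and $e_q$ have degree $0$, and $d$ and $A_q$ have degree $-1$.
\end{lemma}

\begin{proof}
We use the grading of \cite[Section 3.3]{LOT1}. Let $D=\Z^{2n-2}\oplus\Z^{2n-2}$ record multiplicities on the two intervals. Let $G=G_n$ be $\frac12\Z\times D$ with product
\[
(x,\alpha)(y,\beta)=(x+y+\ell(\alpha,\beta),\alpha+\beta),
\]
where $\ell(\alpha,\beta)$ is the average multiplicity of $\beta$ at $\partial\alpha$. A diagram $a$ has degree $\gr(a)=(\iota(a),[a])$. Here $[a]$ is its multiplicity, and $\iota(a)$ is its number of crossings minus the average multiplicity of $[a]$ at its starting points. Horizontal strands do not affect $\iota$. We have $\gr(ab)=\gr(a)\gr(b)$, and $d$ lowers the central coordinate by $1$. The involution acts on $G$ by exchanging the summands of $D$.

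Let $h=(0,\delta)$, where $\delta$ is the difference of the two copies of $[i,i+1]$. Then $\tau h=h^{-1}$, and the relations (R2) are homogeneous for the grading by $G_n/\langle h\rangle$. Inserting the positions $i,i+1$ gives an injective homomorphism $G_{n-1}\to G_n$, $(x,\alpha)\mapsto(x,\tilde\alpha)$. It takes $\gr(a)$ to $\gr(\tilde a)$, and its image commutes with $h$. So the bimodule $U_i$ is graded by $G_n/\langle h\rangle$.

Duals are graded by inverses. It follows that $C$ is graded by a balanced product $\cS=\cS_1\times_G\cdots\times_G\cS_s$, in which each $\cS_l$ is $G$, $G/\langle h\rangle$ or $\langle h\rangle\backslash G$. (We count $E_i^\pm$ as two factors.) The actions of $\frac12\Z$ and $\tau$ on $\cS$ commute, and $C$ splits over the $\frac12\Z$-orbits. The orbits moved by $\tau$ give $C''\oplus\tau C''$. It suffices to show that every $\tau$-invariant orbit is free. Indeed, $\tau$ then acts on it by a translation of order at most two, hence trivially.

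Fix $y=(y_1,\dots,y_s)$. Consider the group of tuples $g=(g_0,\dots,g_s)$ with $g_0=g_s=1$ and
\[
g_{l-1}y_lg_l^{-1}=z_l\cdot y_l\quad\text{for some }z_l\in\tfrac12\Z .
\]
The stabilizer of $y\in\cS$ in $\frac12\Z$ is the image of the homomorphism $\chi_y(g)=\sum z_l$. This homomorphism vanishes on central tuples, so it is a function of the $D$-components $\alpha=(\alpha_l)$. These range over the group defined by the conditions
\[
\alpha_{l-1}=\alpha_l,\qquad \alpha_{l-1}-\tilde\alpha_l\in\Z\delta,\qquad\text{or}\qquad\tilde\alpha_{l-1}-\alpha_l\in\Z\delta,
\]
according to the type of $\cS_l$. Since $\delta+\tau\delta=0$, induction on $l$ gives $\alpha_l+\tau\alpha_l=0$.

Changing the representative of $y$ conjugates $g$, so $\chi_y$ depends only on the $\frac12\Z$-orbit of $y$. If this orbit is $\tau$-invariant, then
\[
\chi_y(\alpha)=\chi_{\tau y}(\tau\alpha)=\chi_y(-\alpha).
\]
Hence $\chi_y=0$.
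\end{proof}

Given $o\in O$, label the $j$th point of a slice by $\theta([j\in S]+j)$, where $S$ is the subset determined by $o$. This label is constant along each component, and it is $0$ on the open strand. Thus $O$ is identified with the set of labelings, and $\cR$ with a ring of functions on $O$.

\begin{proposition}\label{prop:vertex}
The module $M=H^0_\tau(C)$ is free of rank one over $\cR$, where the variable of the component through $q$ acts as $X_q+j\theta$. Moreover $M/\theta M=H_*(C)$. The decomposition of Lemma~\ref{lem:loc} is
\[
\theta^{-1}M=\bigoplus_{o\in O}M_o,\qquad M_o\cong\F[\theta^{\pm1}],
\]
and $\cR$ acts on $M_o$ by evaluation at $o$.
\end{proposition}

\begin{proof}
Lemmas~\ref{lem:loc} and~\ref{lem:parity} give $\rk C\ge2^k=\dim H_*(C)$. By Lemma~\ref{lem:rank}, equality holds, $M$ has no $\theta$-torsion, and $M/\theta M=H_*(C)$. Since $\theta$ annihilates $H^0_\tau(C''\oplus\tau C'')$, we get $M=H^0_\tau(C')$. This is a graded module, with $\theta$ of degree $-1$, so it is free over $\F[\theta]$. Counting ranks, each orientation contributes a free summand of rank one to $\theta^{-1}M$, and all other sequences of idempotents contribute nothing.

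On $C^0[\theta]$ we have $X_q=\theta e_q\tau$. The operator $\theta(1+\tau)$ is the commutator of the differential with $\theta\,\partial/\partial\theta$, so it vanishes on homology. Hence $X_q$ acts on $M_o$ as $\theta[j\in S]$. Since $M\subset\theta^{-1}M$, the operators $X_q+j\theta$ define a faithful graded action of $\cR$. By Lemma~\ref{lem:cyclic} and the graded Nakayama lemma, $M$ is cyclic.
\end{proof}

\subsection{The edges}
\begin{proposition}\label{prop:E1}
For any closed word $\cD$, the page $(E_1,d_1)$ of $C(\cD)_\theta$ is the reduced Bar-Natan complex of the mirror diagram. Its reduction modulo $\theta$ is the page $(E_1,d_1)$ of $C(\cD)$.
\end{proposition}

\begin{proof}
Identify $H^0_\tau$ of each vertex $v$ with $\cR_v$, using the unique generator. Let $f\colon\cR_u\to\cR_v$ be the map of an edge. It is induced by $\varepsilon$ or $\eta$ on one factor. So it commutes with the $X_q$ and preserves the decomposition by sequences of idempotents. As sets of such sequences, $O_v\subset O_u$ for a merge and $O_u\subset O_v$ for a split. We need two facts.

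First, $f$ has maximal rank modulo $\theta$. The two vertices have homology of dimensions $2^k$ and $2^{k+1}$, in some order. The cone of the edge is the complex of a one-crossing diagram of the unlink with $k+1$ components. By Proposition~\ref{prop:compare} its homology has dimension $2^k$.

Second, $f$ is an isomorphism on $M_o$ for each $o\in O_u\cap O_v$. Such an $o$ induces the same subset $S$ on both sides of the crossing, and $S$ contains exactly one of $i$ and $i+1$. Let $J$ be the subset obtained by deleting these two positions. By Lemma~\ref{lem:parity}, $I_SU_iI_J$ is spanned by a single invariant cycle $y$. Then $y\otimes y^*$ is an invariant cycle, and $\varepsilon$ takes it to the generator of $I_SB^\vee I_S=\F$. So $I_S\varepsilon I_S$ is an equivariantly split surjection, and dually $I_S\eta I_S$ is an equivariantly split injection. These properties survive tensoring with the other factors. A split map between free modules of rank one is an isomorphism.

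Thus the values of the function $f(1)$ are powers of $\theta$ on $O_u\cap O_v$, and zero elsewhere.

For a merge, surjectivity modulo $\theta$ shows that $f(1)$ lies outside the ideal $(\theta,x_1,x_2,\dots)$. So all its values have constant term $1$, and $f(1)=1$.

For a split into $a$ and $b$, the function $f(1)$ vanishes where $x_a\neq x_b$. Hence $f(1)=(x_a+x_b+\theta)g$, where $g\in\cR_u$ takes powers of $\theta$ as values. If $g$ were in the ideal $(\theta,x_1,x_2,\dots)$, then modulo $\theta$ the map $f$ would kill the product of all the variables of $\cR_u$. This contradicts injectivity, so $g=1$.

These are Bar-Natan's maps. Tensoring with $\Lambda$ finishes the proof.
\end{proof}

\section{Identifying the involution}\label{sec:inv}

\subsection{Rigidity}\label{sec:rigid}
A tangle with $2n-1$ left endpoints and one right endpoint is \emph{trivial} if it is a braid composed with $n-1$ cups. We use the same term for its reflection.

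\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Let $\cT$ be the tangle. The closure of $\overline{\cT}\cT$ is the unlink with $n$ components. By \eqref{eq:Q}, the homology of $Y'^\vee\bt Y$ therefore has dimension $2^{n-1}$.

By Proposition~\ref{prop:compare} and Lemma~\ref{lem:parity}, both $I_SY$ and $I_SY'$ have odd dimension for each of the $2^{n-1}$ subsets $S$ induced by orientations of $\cT$. This does not depend on the involutions. Lemma~\ref{lem:loc} now gives $\rk(Y'^\vee\bt Y)\ge2^{n-1}$.

Apply Lemma~\ref{lem:rank} to the dual complex $\Mor(Y,Y')$. It shows that every homology class lifts to $H_\tau$. So there is a cycle $\sum f_j\theta^j$ in which $f_0$ is a quasi-isomorphism. This cycle is an equivariant module map
\[
W\otimes_\F(B\bt Y)\to Y',
\]
and it is a quasi-isomorphism because $f_0$ is. The augmentation $W\otimes_\F(B\bt Y)\to Y$ is also an equivariant quasi-isomorphism.
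\end{proof}

The same proof applies to right modules.

\subsection{Symmetric Heegaard diagrams}
Write $C(w)=N\bt Y$, where $N$ is the product of the caps. Let $\cT$ be the trivial tangle of $Y$.

Take a disk with branch points $p_1,\dots,p_m$, where $m=2n-1$. Join them by disjoint $\alpha$-arcs to an interval in the boundary. The $n-1$ strands of $\cT$ with both ends on the left can be pushed to disjoint $\beta$-arcs in the disk. The branched double cover is a bordered sutured diagram $\cH_R$ with $B\boxtimes\BSD(\cH_R)\simeq Q(\cT)$.

For the caps, use the reflected disk with the $\beta$-arcs $p_1p_2,\dots,p_{m-2}p_{m-1}$, together with a $\beta$-arc from $p_m$ to one additional branch point. The double cover $\cH_L$ has $\BSA(\cH_L)\simeq N$. The two disks glue to a bridge diagram of $(L,p)$, with $p$ at infinity and the two arcs ending at $p$ omitted. So $\cH_L\cup\cH_R$ is a diagram of the kind used in \cite{HLS}.

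The involution reverses each curve in these diagrams. So it negates every periodic domain, and the diagrams are admissible.

\begin{lemma}\label{lem:trans}
A generic $\tau$-invariant almost complex structure is regular for the moduli spaces that define $\BSD(\cH_R)$.
\end{lemma}

\begin{proof}
The usual proof of transversality \cite[Section 3]{Lip}, \cite[Chapter 5]{LOT1} perturbs the almost complex structure near a point on each component that is not a trivial strip. The point is chosen so that its $\R$-orbit meets the curve nowhere else. The same proof works with invariant perturbations once such a point exists for the group $\R\times\langle\tau\rangle$. By unique continuation, as in \cite[Section 4]{FHS}, such points are dense unless some element $g=(s,\tau)$ carries a non-trivial component $u$ onto a component of the curve.

Suppose this happens. The component $u$ has boundary on some circle $\beta$. For each $t$, the whole curve has exactly one boundary point on $\beta$ at height $t$. Since $\tau\beta=\beta$, we get $gu=u$. Then $u$ is invariant under translation by $2s$, so $s=0$. Hence the boundary point at each height is fixed by $\tau$. The fixed points are isolated, so this boundary arc is constant in the Heegaard surface. Thus $u$ is a trivial strip, a contradiction.
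\end{proof}

\begin{proposition}\label{prop:geom}
The complex $C(w)$ is connected by equivariant quasi-isomorphisms to $\CFa(\Sigma(L))$ with its covering involution.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:trans}, $\BSD(\cH_R)$ is strictly equivariant. The diagram $\cH_L$ is nice, so $\BSA(\cH_L)$ is an equivariant differential module. Apply Proposition~\ref{prop:compare} and Theorem~\ref{thm:rigid} to $N$ and to $Y$. They connect $C(w)$ equivariantly to $\BSA(\cH_L)\bt(B\boxtimes\BSD(\cH_R))$. Multiplication maps this complex equivariantly and quasi-isomorphically to $\BSA(\cH_L)\boxtimes\BSD(\cH_R)$.

Now stretch the neck of $\cH_L\cup\cH_R$ symmetrically. For a long neck the almost complex structure is invariant and regular in index at most one. The differential then counts rigid pairs of curves whose Reeb chords have matching heights \cite[Section 9.1]{LOT1}.

In $\cH_L$, the only regions away from the sutures are the two quadrilaterals over each arc $p_{2l-1}p_{2l}$. A holomorphic curve uses at most one of the two, once. So it is a union of trivial strips and of disks that each have a single chord of length one. These disks are regular, and they can be translated independently. Hence a curve in $\cH_R$ has exactly one partner starting at a given generator if the product of its chords acts non-trivially on that generator. Otherwise it has none.

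The Floer differential is therefore equal to that of $\BSA(\cH_L)\boxtimes\BSD(\cH_R)$, and the involutions agree on generators. Finally, the Floer complex of an invariant regular almost complex structure computes the invariant of Hendricks, Lipshitz and Sarkar \cite[Section 4]{HLS}. The passage from the cylindrical setting to the symmetric product is the tautological correspondence \cite[Section 13]{Lip}.
\end{proof}

\section{The equivariant spectral sequence}\label{sec:final}

\subsection{Invariance}
\begin{lemma}\label{lem:half}
Let $Y$ and $Y'$ be the filtered modules of two words in cups, caps and crossings that represent isotopic oriented trivial tangles. Let $N$ be the module of a word that closes them up. Then the spectral sequences of $(N\bt Y)_\theta$ and $(N\bt Y')_\theta$ are isomorphic from $E_2$ on. The same holds with left and right exchanged.
\end{lemma}

\begin{proof}
Since all modules are perfect, the evaluation maps give natural quasi-isomorphisms
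\[
Q^\vee\bt B^-\bt P^\vee\ \longrightarrow\ \Mor(Q,B)\bt P^\vee\ \longrightarrow\ \Mor(Q,P^\vee)=(P\bt Q)^\vee .
\]
By naturality they are equivariant and filtered. Also $(T_i^\pm)^\vee=T_i^\mp$. So $\Mor(Y,Y')$ is equivalent, equivariantly and vertex by vertex, to the complex of a closed word. This word represents an unlink.

By Proposition~\ref{prop:E1}, the $E_2$-page of $\Mor(Y,Y')_\theta$ is free and concentrated in filtration degree $0$. The $E_2$-page of $\Mor(Y,Y')$ is its reduction modulo $\theta$. Both spectral sequences degenerate. Thus every class in $H_*\Mor(Y,Y')$ lifts to a cycle in the filtration level $\mathcal F^0\Mor(Y,Y')_\theta$. Moreover, a null-homologous cycle in $\mathcal F^0\Mor(Y,Y')$ represents zero on $E_2$. The same statements hold for the other three morphism complexes between $Y$ and $Y'$.

By Proposition~\ref{prop:compare}, $Y\simeq Y'$. So we can choose cycles $f=\sum f_j\theta^j$ and $g=\sum g_j\theta^j$ in $\mathcal F^0$ such that $f_0$ and $g_0$ are homotopy inverses. The action
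\[
\Mor(Y,Y')\otimes_\F(N\bt Y)\to N\bt Y'
\]
is filtered and compatible with composition. Hence $f_0$ and $g_0$ induce inverse isomorphisms between the $E_2$-pages of $N\bt Y$ and $N\bt Y'$.

The cycle $f$ gives a filtered equivariant map $W\otimes_\F(N\bt Y)\to N\bt Y'$, and so a map of the equivariant spectral sequences. On $E_1$ it is a map of bounded complexes of finitely generated free $\Lambda$-modules. We have just seen that it is a quasi-isomorphism modulo $\theta$. By Nakayama's lemma it is a quasi-isomorphism.
\end{proof}

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) follows from Proposition~\ref{prop:compare} and Theorem~\ref{thm:old}. Part (2) is Proposition~\ref{prop:geom}. Part (3) follows from Proposition~\ref{prop:E1} and part (2).

For part (4), take a bridge sphere for $L$ through $p$ and remove a neighborhood of $p$. Identify the rest of the sphere with a standard disk with $2n-1$ marked points. This cuts the link into two trivial tangles. Choose words for them, with modules $N$ and $Y$. By Lemma~\ref{lem:half}, the spectral sequence of $(N\bt Y)_\theta$ does not depend on these words. Any $C(w)$ arises in this way.

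Changing the identification of the disk inserts $u^{-1}u$ at the cut for some braid $u$, with the new cut between $u^{-1}$ and $u$. The complex does not depend on where we cut it, so we may regard $u^{-1}u$ as part of the right-hand word. Lemma~\ref{lem:half} then removes it.

Any two bridge diagrams of the based link are related by isotopies, handleslides and stabilizations \cite[Section 6]{HLS}; see also \cite[Section 3]{Kang}. The first two moves do not change the trivial tangles. Up to these moves and a change of identification, a stabilization takes place at the first marked point. It replaces $(N,Y)$ by $(N\bt U_2^\vee,\ U_1\bt Y)$. The words for $U_2^\vee\bt U_1\bt Y$ and $Y$ represent the same trivial tangle, so Lemma~\ref{lem:half} applies once more.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Each vertex of $C(w)_\theta$ is the direct sum of its free homology and a contractible complex. Cancel the contractible summands. We obtain a filtered homotopy equivalent complex on the Bar-Natan chain group. Its differential is
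\[
\partial=\partial_0+\theta\partial_1+\theta^2\partial_2+\cdots=d_{BN}+(\text{terms raising the cube degree by at least }2).
\]
Reduce modulo $\theta^k$. The homology of $\partial$ then has dimension $kr+2\sum\min(a_i,k)$, and that of $d_{BN}$ has dimension $kr+2\sum\min(b_j,k)$. The cube filtration gives the inequality in (1).

The complex with differential $\partial_0$ is a model for $C(w)$. The chain map $\partial_1$ induces the connecting homomorphism for the coefficient sequence $0\to\F\to\Lambda/\theta^2\to\F\to0$. By Theorem~\ref{thm:main}(2), this homomorphism is $1+\tau_*$. The leading term of $\partial_1$ is the coefficient of $\theta$ in $d_{BN}$, which proves (2).
\end{proof}

\end{document}
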